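\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\mm}{\mathscr{M}}
\newcommand{\nn}{\mathscr{N}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{Affinity of Cherednik algebras via two Euler identities}
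\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Bellamy--Martino criterion for a sheaf of Cherednik algebras on projective space to be affine. The method is to let Dunkl operators act directly on the sections of the Serre twists of a module.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{} Rational Cherednik algebras were defined by Etingof and Ginzburg \cite{EG} for finite linear groups. Etingof \cite{Et} later attached a sheaf of such algebras to any action of a finite group on a smooth variety. In particular, a finite subgroup $W \subset GL(V)$ gives rise to sheaves $\sH_{\omega,\bc}(\Ps(V),W)$, which deform the skew product of $W$ with the twisted differential operators on $\Ps(V)$. Such a sheaf is called \textit{affine} if the global sections functor $\Gamma$ is an equivalence from its quasi-coherent modules to the modules over its ring of global sections.

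\subsection{} Bellamy and Martino \cite[\S 5.5]{BM} found a criterion for affinity, which has since been applied to questions of global dimension in \cite{BFH}. It involves the scalars $a_\lambda$ and $b_\lambda$ by which two explicit central elements $\ba,\bb \in \C W$ act on $\lambda \in \Irr W$; these elements are written down in (\ref{eq:ab}).

\begin{thm}[Bellamy--Martino]\label{thm:intro}
If no $a_\lambda$ lies in $\Z_{\ge 0}$, then $\Gamma$ is exact. If no $b_\lambda$ lies in $\Z_{>0}$, then $\Gamma$ kills no non-zero module. If both conditions hold, then $\sH_{\omega,\bc}(\Ps(V),W)$ is affine.
\end{thm}

The proof in \cite{BM} adapts the one for $\dd$-modules in \cite[Theorem 1.6.5]{HTT}. It first builds a pull-back functor for modules over Cherednik algebras (a theory continued in \cite{BET}), and then an equivalence with twisted equivariant modules on $V - \{0\}$. Exactness is obtained by taking higher direct images to $V$ and bounding their weights, using the projective objects of category $\sO$ and their Verma flags \cite{GGOR}. Our purpose is to prove the theorem without any of these steps.

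\subsection{} Let $x_1,\dots,x_n$ be coordinates on $V$, let $D_1,\dots,D_n$ be the Dunkl operators, and let $E$ be the Euler vector field. The proof rests on the identities
$$
\sum_i D_i x_i = E - \omega - \ba, \qquad \sum_i x_i D_i = E - \omega - \bb .
$$
A short calculation in a chart shows that all these operators act on the spaces $\Gamma(\sO(k) \otimes \mm)$, for any module $\mm$, with $E - \omega$ acting by $k$. The first identity then recovers a section $t$ from its multiples $x_i t$. Hence $t$ lifts along a surjection as soon as these multiples do, and exactness follows by clearing denominators. The second identity writes a section of positive degree in terms of sections of lower degree, so $\mm$ is globally generated.

Apart from generalities on sheaves, the only result we quote is the textbook fact (\ref{eq:serre}). We use no higher cohomology and no representation theory of Cherednik algebras. We do not even need the PBW theorem or the commutativity of the Dunkl operators.

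\subsection{} Several ingredients are borrowed. The two identities are the standard expressions for the Euler element, and both are recorded in \cite[\S 5.2]{BM}. Our use of the second is a variant of the weight argument by which \cite{BM}, following \cite{HTT}, produces a non-zero global section. The idea of proving exactness by splitting a map from $\mm$ into copies of a positive twist goes back to Beilinson and Bernstein \cite{BB}. For $\dd$-modules, related arguments with graded or equivariant modules appear in \cite{ER} and \cite{MN}. What we add is the direct construction of the action in section \ref{sec:twists}, and the observation that the first identity supplies the splitting under exactly the hypothesis on the $a_\lambda$.

The proof of Theorem \ref{thm:intro} is complete by the end of section \ref{sec:main}. In section \ref{sec:general} we show that it also handles reflections of $\Ps(V)$ which do not come from reflections of $V$.

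\section{Cherednik algebras on projective space}

In this section we fix notation and recall Etingof's definition.

\subsection{Conventions} Let $V$ be a complex vector space of dimension $n$, let $W \subset GL(V)$ be any finite subgroup, and put $X = \Ps(V)$ and $\sO = \sO_X$. We take $n \ge 2$, as there is nothing to prove when $X$ is a point. Fix dual bases $x_1,\dots,x_n$ of $V^*$ and $y_1,\dots,y_n$ of $V$.

Sheaves involving $W$ are defined on the $W$-stable Zariski open sets. For $0 \neq x \in V^*$, let $U_x \subset X$ be the $W$-stable affine open set on which none of the forms $w(x)$, $w \in W$, vanishes. The $U_x$ cover $X$, because every orbit is missed by some hyperplane. Consequently, quasi-coherent $\sO$-modules are the same for this topology as for the Zariski topology.

Given a quasi-coherent $\sO$-module $\mm$, we use the corresponding roman letter for the graded $\C[V]$-module
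$$
M = \bigoplus_{k \in \Z} M_k, \qquad M_k = \Gamma(X, \sO(k) \otimes_{\sO} \mm).
$$
By \cite[II, Lemma 5.14 and Proposition 5.15]{Ha}, there are natural isomorphisms
\begin{equation}\label{eq:serre}
M[x_i^{-1}]_0 \simeq \Gamma(\{x_i \neq 0\}, \mm), \qquad i = 1,\dots,n.
\end{equation}

\subsection{Twisted differential operators} Let $\pi : V - \{0\} \to X$ be the projection and $E = \sum_i x_i \pa_{y_i}$. For $\omega \in \C$ we use the standard model
$$
\dd^\omega = (\pi_* \dd_{V - \{0\}})^{\C^\times} / (E - \omega)
$$
of the twisted differential operators on $X$; see \cite[\S 2.5]{BBJ}. Thus $\dd^k$ acts on $\sO(k)$ for $k \in \Z$, which is the normalization of \cite{BM}. A section $\nu$ of $\dd^\omega$ of order at most one determines the vector field $\sigma(\nu) : f \mapsto [\nu,f]$.

All computations will take place in the following two rings. Let $R = \bigoplus_{d \in \Z} R_d$ be the skew product of $W$ with the ring of differential operators generated by the $\pa_y$, $y \in V$, and the quotients of homogeneous polynomials on $V$. Here $V^*$, $W$ and $\pa_y$ have degrees $1$, $0$ and $-1$, so that $[E,P] = dP$ for $P \in R_d$. Put
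$$
Q = R_0/(E - \omega).
$$
This is the generic stalk of $\dd^\omega \rtimes W$. It contains, as a subring, the sections of $\dd^\omega \rtimes W$ over any non-empty open set.

\subsection{Dunkl--Opdam operators} Write $\sS(X)$ for the set of pairs $(w,Z)$ in which $w \in W$ and $Z$ is a codimension one component of the fixed locus $X^w$. Let $\lambda_{w,Z}$ be the scalar by which $w$ acts on the conormal bundle of $Z$, and let $f_Z$ be a local equation for $Z$. Given a $W$-invariant function $\bc : \sS(X) \to \C$ and a local section $\nu$ of $\dd^\omega$ of order at most one, set
\begin{equation}\label{eq:DO}
D_\nu = \nu + \sum_{(w,Z) \in \sS(X)} \kappa_{w,Z} \frac{\sigma(\nu)(f_Z)}{f_Z} (w-1) \in Q, \qquad \kappa_{w,Z} = \frac{2\bc(w,Z)}{1 - \lambda_{w,Z}} .
\end{equation}

\begin{defn}[\cite{Et}]
The \textit{sheaf of Cherednik algebras} $\sH = \sH_{\omega,\bc}(X,W)$ is the sheaf of subalgebras of $Q$ generated locally by $\sO \rtimes W$ and the operators $D_\nu$.
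\end{defn}

The choice of the $f_Z$ is immaterial, since it affects $D_\nu$ only by a section of $\sO \rtimes W$. For $g \in \sO$ we have $D_{g\nu} = gD_\nu$, and also $[D_\nu,g] \in \sO \rtimes W$ because $f_Z$ divides $w(g) - g$. Hence $\sH|_{U_x}$ is the $\sO$-span in $Q$ of the words in $W$ and the $D_\nu$ defined on $U_x$, and so $\sH$ is quasi-coherent. We put $\gH = \Gamma(X,\sH)$. All $\sH$-modules are assumed to be quasi-coherent over $\sO$.

\subsection{The parameter}\label{sec:param} Let $\sS \subset W$ be the set of elements whose fixed space in $V$ is a hyperplane. For $s \in \sS$, choose an equation $\alpha_s \in V^*$ of this hyperplane. Then, for some root of unity $\lambda_s \ne 1$,
\begin{equation}\label{eq:refl}
s(\alpha_s) = \lambda_s \alpha_s, \qquad s(x) - x \in \C \alpha_s \quad \text{for all } x \in V^*.
\end{equation}
With $Z_s = \Ps(\Ker \alpha_s)$, the pair $(s,Z_s)$ lies in $\sS(X)$ and $\lambda_{s,Z_s} = \lambda_s$. In Theorem \ref{thm:intro}, the parameter $\bc$ is a conjugation invariant function on $\sS$, regarded as a function on $\sS(X)$ supported on the pairs $(s,Z_s)$. We keep this setting until section \ref{sec:general}, and write $\kappa_s = 2\bc(s)/(1 - \lambda_s)$. The Dunkl operators \cite{DO} on $V$ are
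\begin{equation}\label{eq:dunkl}
D_y = \pa_y + \sum_{s \in \sS} \kappa_s \frac{\alpha_s(y)}{\alpha_s}(s-1) \in R_{-1}, \qquad y \in V,
\end{equation}
and we abbreviate $D_{y_i}$ to $D_i$.

\section{Operators on twisted sections}\label{sec:twists}

In this section we make the Dunkl operators act on $M$, for every $\sH$-module $\mm$.

\subsection{} On $U_x$, each section of $\sO(k) \otimes \mm$ is uniquely of the form $x^k \otimes m$. This suggests the following definition.

\begin{defn}
For $P \in R_d$, $k \in \Z$ and $0 \neq x \in V^*$, let $P_{x,k} \in Q$ be the image of $x^{-k-d} P x^k \in R_0$. We call $P$ \textit{$k$-regular} if $P_{x,k} \in \sH(U_x)$ for all $x \neq 0$.
\end{defn}

\begin{lem}\label{lem:glue}
If $P \in R_d$ is $k$-regular, then the local rules
$$
x^k \otimes m \longmapsto x^{k+d} \otimes P_{x,k}\, m
$$
define a map $M_k \to M_{k+d}$, which is natural in $\mm$ and linear in $P$. If $P'$ is $(k+d)$-regular, then $P'P$ is $k$-regular and acts by the composite map.
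\end{lem}

\begin{proof}
On $U_x \cap U_{x'}$ the function $u = x'/x$ is a unit, and $P_{x',k} = u^{-k-d} P_{x,k} u^k$. Both rules therefore send $(x')^k \otimes m = x^k \otimes u^k m$ to $x^{k+d} \otimes P_{x,k} u^k m$, so they glue. Naturality and linearity are visible from the rule. The last claim holds because $(P'P)_{x,k} = P'_{x,k+d} P_{x,k}$.
\end{proof}

\subsection{} The next lemma contains the one comparison between $V$ and $X$ that the proof requires.

\begin{lem}\label{lem:regular}
The operators $\ell \in V^*$, $w \in W$, $E$ and $D_y$ are $k$-regular for every $k$. On $M_k$, the form $\ell$ acts by the usual multiplication and $E$ acts by the scalar $\omega + k$.
\end{lem}

\begin{proof}
We have $\ell_{x,k} = \ell/x$, $w_{x,k} = (w(x)/x)^k w$ and $E_{x,k} = \omega + k$. This leaves $D_y$. On $U_x$, take $f_s = \alpha_s/x$ as the equation of $Z_s$, and put $u_s = s(x)/x$. Let $\nu$ be the image of $x \pa_y$ in $\dd^\omega$, so that $\sigma(\nu)(f_s) = \alpha_s(y) - x(y) f_s$. By (\ref{eq:dunkl}) and (\ref{eq:DO}),
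\begin{equation}\label{eq:chart}
\begin{aligned}
(D_y)_{x,k} & = \nu + k\,x(y) + \sum_{s} \kappa_s \frac{\alpha_s(y)}{f_s} (u_s^k s - 1) \\
& = D_\nu + k\,x(y) + \sum_{s} \kappa_s \left( \alpha_s(y) \frac{u_s^k - 1}{f_s}\, s + x(y)(s-1) \right).
\end{aligned}
\end{equation}
The function $u_s$ is a unit on $U_x$, and $u_s \equiv 1$ modulo $f_s$ by (\ref{eq:refl}). Hence $f_s$ divides $u_s^k - 1$ in $\sO(U_x)$, and every term of the last line lies in $\sH(U_x)$.
\end{proof}

\section{The affinity criterion}\label{sec:main}

In this section we deduce Theorem \ref{thm:intro} from the two Euler identities.

\subsection{The Euler identities} Define central elements of $\C W$ by
\begin{equation}\label{eq:ab}
\ba = \sum_{s \in \sS} \kappa_s (1 - \lambda_s s) - n - \omega, \qquad \bb = \sum_{s \in \sS} \kappa_s (1 - s) - \omega,
\end{equation}
and let $a_\lambda$, $b_\lambda$ be their eigenvalues\footnote{These are the scalars of \cite[\S 5.5]{BM}. In the notation used there, $\rho_{\bc} = \sum \kappa_s$, $\mathbf{z} = -\sum \kappa_s \lambda_s s$ and $\mathbf{z}_0 = \sum \kappa_s s$, so that $\ba = \rho_{\bc} + \mathbf{z} - n - \omega$ and $\bb = \rho_{\bc} - \mathbf{z}_0 - \omega$.} on $\lambda \in \Irr W$. Since $\sum_i \alpha_s(y_i) x_i = \alpha_s$ and $\alpha_s^{-1} s \alpha_s = \lambda_s s$, formula (\ref{eq:dunkl}) gives the following equalities in $R$:
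\begin{align*}
\sum_i D_i x_i & = E + n + \sum_s \kappa_s (\lambda_s s - 1) = E - \omega - \ba, \\
\sum_i x_i D_i & = E + \sum_s \kappa_s (s-1) = E - \omega - \bb.
\end{align*}
By Lemmas \ref{lem:glue} and \ref{lem:regular}, it follows that, for every $\sH$-module $\mm$,
\begin{equation}\label{eq:euler}
\sum_i D_i x_i = k - \ba \quad \text{and} \quad \sum_i x_i D_i = k - \bb \qquad \text{on } M_k.
\end{equation}

\subsection{} We now prove the criterion, with global generation in place of non-vanishing in the second part.

\begin{thm}\label{thm:main}
Let $\omega \in \C$ and let $\bc$ be as in section \ref{sec:param}.
\begin{enumerate}
\item If no $a_\lambda$ lies in $\Z_{\ge 0}$, then $\Gamma$ is exact on $\sH$-modules.
\item If no $b_\lambda$ lies in $\Z_{>0}$, then every $\sH$-module $\mm$ is generated over $\sO$ by its global sections. In particular, $\Gamma(X,\mm) = 0$ only if $\mm = 0$.
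\item If both conditions hold, then $\Gamma$ is an equivalence from $\sH$-modules to $\gH$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As $\Gamma$ is left exact, it is enough to consider a surjection $\mm \to \nn$. Let $I \subset N$ be the image of $M$; we must show that $N_0 \subset I$. By naturality, $I$ is stable under $W$, the $x_i$ and the $D_i$. For $k \ge 0$ the element $k - \ba$ is invertible in $\C W$, so (\ref{eq:euler}) gives
\begin{equation}\label{eq:lift}
t = (k - \ba)^{-1} \sum_i D_i (x_i t) \qquad \text{for } t \in N_k.
\end{equation}
Thus $t \in I$ whenever all the $x_i t$ are in $I$. By induction on $j$, a section $t \in N_0$ lies in $I$ provided that $ft \in I$ for all monomials $f$ of some degree $j$.

Now fix $t \in N_0$. The map $\mm \to \nn$ is surjective on sections over the affine sets $\{x_i \neq 0\}$. By (\ref{eq:serre}), there is therefore an $r$ with $x_i^r t \in I$ for all $i$. Every monomial of degree $j = nr$ is divisible by some $x_i^r$, so $t \in I$.

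(2) For $k > 0$ the element $k - \bb$ is invertible in $\C W$, so (\ref{eq:euler}) gives
\begin{equation}\label{eq:generate}
t = \sum_i x_i \left( D_i (k - \bb)^{-1} t \right) \qquad \text{for } t \in M_k.
\end{equation}
Hence $M_k = \sum_i x_i M_{k-1}$ for $k > 0$, and so $M_k = \C[V]_k M_0$ for all $k \ge 0$. By (\ref{eq:serre}), each section of $\mm$ over $\{x_i \neq 0\}$ has the form $t/x_i^k$ with $k \ge 0$ and $t \in M_k$. It is therefore an $\sO$-linear combination of elements of $M_0$.

(3) This is the usual formal consequence of (1) and (2). The functor $\Loc = \sH \otimes_{\gH} -$ is left adjoint to $\Gamma$. Its values are cokernels of maps between free $\sH$-modules, so they are quasi-coherent. The composite $\Gamma \circ \Loc$ is right exact by (1), and it commutes with direct sums because $X$ is noetherian. The unit $L \to \Gamma(\Loc L)$ is an isomorphism for $L = \gH$, and hence, on taking a free presentation, for every $L$. By the triangle identity, $\Gamma$ then turns the counit $\Loc \Gamma(\mm) \to \mm$ into an isomorphism. The kernel and cokernel of the counit thus have no global sections, by (1), and so they vanish, by (2).
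\end{proof}

\begin{rem}
For $W = 1$ we have $\ba = -n-\omega$ and $\bb = -\omega$. We recover the classical facts that $\Gamma$ is exact on $\dd^\omega$-modules for $\omega \notin \{-n,-n-1,\dots\}$, and is an equivalence for $\omega \notin \{-1,-2,\dots\}$.
\end{rem}

\section{Arbitrary parameters}\label{sec:general}

In this section, which is not needed for Theorem \ref{thm:intro}, we allow $\bc$ to be any $W$-invariant function on $\sS(X)$.

\subsection{} Let $p = (w,Z) \in \sS(X)$. Then $Z = \Ps(\Ker \alpha_p)$ for some $\alpha_p \in V^*$ whose kernel is an eigenspace of $w$. So there is a root of unity $\zeta_p$ with
$$
w(\alpha_p) = \zeta_p \lambda_p \alpha_p, \qquad w(x) - \zeta_p x \in \C \alpha_p \quad \text{for all } x \in V^*.
$$
The pairs of section \ref{sec:param} are those with $\zeta_p = 1$. Summing over all $p = (w,Z) \in \sS(X)$, put
$$
\ba_k = \sum_p \kappa_p (1 - \lambda_p \zeta_p^{-k} w) - n - \omega, \qquad \bb_k = \sum_p \kappa_p (1 - \zeta_p^{-k} w) - \omega.
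$$
These elements are periodic in $k$, and they equal $\ba$ and $\bb$ in the setting of section \ref{sec:param}.

\begin{thm}
If $k - \ba_k$ is invertible in $\C W$ for all $k \ge 0$, then $\Gamma$ is exact. If $k - \bb_k$ is invertible for all $k > 0$, then every $\sH$-module is generated over $\sO$ by its global sections. If both conditions hold, then $\sH$ is affine.
\end{thm}

\begin{proof}
Set
$$
D_i^{(k)} = \pa_{y_i} + \sum_p \kappa_p \frac{\alpha_p(y_i)}{\alpha_p} (\zeta_p^{-k} w - 1) \in R_{-1}.
$$
Formula (\ref{eq:chart}) holds for $(D_i^{(k)})_{x,k}$, with the sum taken over $p$ and with $s$, $f_s$, $u_s$ replaced by $w$, $f_p = \alpha_p/x$, $u_p = w(x)/(\zeta_p x)$. Again $u_p$ is a unit congruent to $1$ modulo $f_p$, so $D_i^{(k)}$ is $k$-regular. Since $\alpha_p^{-1} w \alpha_p = \zeta_p \lambda_p w$, the computation leading to (\ref{eq:euler}) now yields
$$
\sum_i D_i^{(k+1)} x_i = k - \ba_k \quad \text{and} \quad \sum_i x_i D_i^{(k)} = k - \bb_k \qquad \text{on } M_k.
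$$
The proof of Theorem \ref{thm:main} applies unchanged, using $D_i^{(k+1)}$ and $\ba_k$ in (\ref{eq:lift}), and $D_i^{(k)}$ and $\bb_k$ in (\ref{eq:generate}).
\end{proof}

\begin{rem}
The pairs with $\zeta_p \neq 1$ cannot be left out of the criterion, so the convention of section \ref{sec:param} is needed in Theorem \ref{thm:intro}. Let $n = 2$, $\omega = 0$ and $W = \{1,s\}$, with $s(x_1) = -x_1$ and $s(x_2) = x_2$. Let $\bc$ be $0$ at the fixed point $x_1 = 0$ and $\frac12$ at the fixed point $x_2 = 0$. Then (\ref{eq:ab}) gives $\ba = -2$ and $\bb = 0$. However, with $z = x_2/x_1$, the operator $\pa_z + \frac{1}{2z}(s-1)$ preserves the ideal $(z)$. The ideal sheaf $\sO(-1)$ of the second point is therefore an $\sH$-module without global sections. Correspondingly, $1 - \bb_1 = \frac12(1-s)$ is not invertible.
\end{rem}

\end{document}
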